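\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\renewcommand\H{\mathbb{H}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\igot{\mathfrak{i}}
\newcommand\jgot{\mathfrak{j}}
\newcommand\kgot{\mathfrak{k}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf\LARGE Proper superminimal surfaces in the hyperbolic four-space from Poisson kernels}
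\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $M$ be a bordered Riemann surface. By a theorem of Forstneri\v c, smooth conformal
superminimal immersions of $\overline M$ into the hyperbolic four-space can be approximated,
with jet interpolation, by proper ones defined on $M$. We give a short proof, which also
provides a continuous extension of the approximating maps to the boundary. In the half-space
model the height of a superminimal surface is a positive solution of a linear elliptic equation,
and the proof consists in replacing it by a finite sum of Poisson kernels.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} superminimal surface, hyperbolic space,
bordered Riemann surface, Jacobi field, Poisson kernel

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} Primary 53A10. Secondary 30F15, 53C42.

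\vspace*{0.1cm}
}
\end{quote}

\section{Introduction}\label{sec:intro}

Superminimal surfaces are the minimal surfaces in a Riemannian four-manifold which most
resemble complex curves. Bryant \cite{Bryant1982} described those in the four-sphere by means
of holomorphic Legendrian curves in $\CP^3$, and Friedrich \cite{Friedrich1984,Friedrich1997}
extended this description to general four-manifolds and compared it with the following older
definition, which goes back to Kommerell.

Consider an immersed oriented surface in an oriented Riemannian four-manifold. Orient its normal
planes so that the sum of the tangent and the normal plane is positively oriented, and write
$S(n)$ for the shape operator in the normal direction $n$.

\begin{definition}\label{def:SM}
The surface is {\em superminimal of positive spin} if, for each unit tangent vector $v$, the
linear map $n\mapsto S(n)v$ from the normal to the tangent plane either vanishes, or preserves
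orientation and takes the unit circle onto a circle centred at $0$. It is {\em superminimal of
negative spin} if the same holds with the orientation reversed.
\end{definition}

We are concerned with such surfaces in the hyperbolic four-space $H^4$. Adding the three-sphere
at infinity, $bH^4$, turns $H^4$ into a closed ball $\overline{H^4}$. By a {\em bordered Riemann
surface} we mean the complement $M$ of a finite nonempty family of disjoint, smoothly bounded
closed discs in a compact connected Riemann surface. Its closure is $\overline M=M\cup bM$.

\begin{theorem}\label{th:main}
Let $M$ be a bordered Riemann surface and $f:\overline M\to H^4$ a smooth conformal superminimal
immersion. Given a finite set $E\subset M$ and an integer $k\ge 1$, the map $f$ is a limit,
uniformly on compacts in $M$, of proper conformal superminimal immersions $\tilde f:M\to H^4$
having the same $k$-jet as $f$ at every point of $E$. Moreover, each $\tilde f$ extends to a
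continuous map $\overline M\to\overline{H^4}$.
\end{theorem}

Apart from its last sentence, this is the main theorem of Forstneri\v c
\cite[Theorem 1.2]{Forstneric2023}. The existence of a continuous extension is left open in the
introduction of that paper.

Every open Riemann surface has a holomorphic immersion into $\C$ (Gunning and Narasimhan
\cite{GunningNarasimhan1967}). Hence $\overline M$ immerses conformally into a totally geodesic
plane in $H^4$, and there is always a map $f$ to start from. Since the open Riemann surfaces of
finite topological type without punctures are, up to biholomorphism, the bordered ones
(Stout \cite[Theorem 8.1]{Stout1965}), we recover \cite[Corollary 1.3]{Forstneric2023}.

\begin{corollary}\label{cor:main}
An open Riemann surface which has finite topological type and no punctures admits a proper
conformal superminimal immersion into $H^4$.
\end{corollary}

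Punctures cannot be allowed; see Remark \ref{rem:punctures}.

The proof in \cite{Forstneric2023}, the only earlier one we know of, lifts $f$ to a Legendrian
curve in the twistor space and moves its boundary outwards by an infinite sequence of
deformations. These require a Riemann--Hilbert theorem for Legendrian curves in $\CP^3$, obtained
from the affine case \cite{AlarconForstnericLopez2017} by period dominating sprays and gluing,
and a general position theorem to remove branch points. That method also yields embedded twistor
lifts \cite[Theorem 6.1]{Forstneric2023}, a matter which we do not address.

Our proof is linear and produces $\tilde f$ in one step. Write $f=(u,x)$ in the half-space model
$\R_+\times\R^3$. The surface has a holomorphic Gauss map $N:M\to S^2$, and
\[
	\Delta u+|\nabla N|^2u=0,\qquad dx=N\,d^cu-u\,d^cN.
\]
We keep $N$ and change only the height $u$. This function is the Poisson integral of a positive
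measure on $bM$. We replace the measure by a finitely supported one, preserving the finitely many
linear functionals which record the periods and the jets. The new height tends to zero along
$bM$ except at finitely many poles, and at the poles the new map tends to $\infty$. It is
therefore proper.

Both ingredients have predecessors. The equation for $u$ is the Jacobi equation of $N$, whose
solutions are support functions of minimal surfaces in $\R^3$; see Montiel and Ros
\cite{MontielRos1991}. Through this link, the representation above is a form of the construction
of superconformal surfaces from conjugate minimal surfaces due to Dajczer and Tojeiro
\cite[Theorem 1 and Sect.\ 3.3]{DajczerTojeiro2009}, and we claim no novelty for it as a local
statement. We derive it with the quaternionic notation of Burstall et al.\ \cite{BFLPP2002}.
For constant $N$, our construction is the classical one of proper holomorphic maps onto a
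half-plane from finite sums of Poisson kernels; see Ahlfors \cite{Ahlfors1950} and especially
Heins \cite{Heins1976,Heins1985}, who extended Carath\'eodory's convexity method from the disc to
bordered surfaces. The same convexity argument underlies the quadrature theorems of Richter and
Tchakaloff. Our contribution is to see that this method applies to superminimal surfaces.

The representation is established in Sect.\ \ref{sec:halfspace}, the approximation of the height
in Sect.\ \ref{sec:Jacobi}, and Theorem \ref{th:main} in Sect.\ \ref{sec:proof}. The analytic
background consists of interior elliptic regularity and the Green function of the Laplacian.

It is also asked in \cite{Forstneric2023} whether $\tilde f$ can be made smooth up to the
boundary. Our argument does not decide this, owing to the logarithmic error term in
\eqref{eq:pole}.

\section{Superminimal surfaces in the half-space model}\label{sec:halfspace}

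Write the quaternions as $\H=\R\oplus\R^3$, oriented by the basis $1,\igot,\jgot,\kgot$, so that
$ab=-a\cdot b+a\times b$ for $a,b\in\R^3$. We use the model
\[
	H^4=\{u+x: u>0,\ x\in\R^3\},\qquad \text{with the metric}\ \ \frac{du^2+|dx|^2}{u^2},
\]
in which $bH^4=\R^3\cup\{\infty\}$. Norms and inner products of quaternions are the Euclidean ones.

Let $z=s+\igot t$ be a local holomorphic coordinate on a Riemann surface $M$, and set
$d^cv=v_s\,dt-v_t\,ds$. The Laplacian $\Delta$ and the area form $dA$ refer to a fixed conformal
metric on $M$. We give the unit sphere $S^2\subset\R^3$ the complex structure for which a map
$N:M\to S^2$ is holomorphic when
\begin{equation}\label{eq:holo}
	N_t=N\times N_s,\qquad\text{equivalently,}\qquad N_s=N_t\times N.
\end{equation}
Given such a map, we associate to each smooth real function $v$ on $M$ the $\R^3$-valued $1$-form
\[
	\theta(v)=N\,d^cv-v\,d^cN.
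\]

\begin{proposition}\label{prop:rep}
Let $f=u+x:M\to H^4$ be a smooth map.
\begin{enumerate}[\rm (a)]
\item If $f$ is a conformal superminimal immersion of positive spin, then $N=f_tf_s^{-1}$ is a
holomorphic map $M\to S^2$, and $dx=\theta(u)$.
\item If $dx=\theta(u)$ for a holomorphic map $N:M\to S^2$, then $f$ is a conformal superminimal
immersion of positive spin outside the set of common zeros of $du$ and $dN$.
\item For a holomorphic map $N:M\to S^2$, the form $\theta(v)$ is closed if and only if
\begin{equation}\label{eq:Jacobi}
	\Delta v+|\nabla N|^2v=0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $f$ is any conformal immersion. Let $J$ be the rotation by $+\pi/2$ in its
tangent and normal planes. Since $f_s$ and $f_t$ are orthogonal and of equal length,
$N=f_tf_s^{-1}$ lies in $S^2$. Left multiplication by $N$ is an orthogonal complex structure
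which induces the orientation of $\H$ and takes $f_s$ to $f_t$, so it equals $J$. In particular,
$N$ does not depend on the coordinate.

Definition \ref{def:SM} says that $f$ is superminimal of positive spin exactly when
$S(Jn)v=JS(n)v$ for all $n$ and $v$. This is equivalent to $\nabla J=0$, where $\nabla$ is the
Levi-Civita connection of $H^4$ along $f$ (cf.\ \cite{Friedrich1984,Friedrich1997}). Indeed, $J$
commutes with the tangential and the normal connection. Hence the skew-adjoint operator
$\nabla_vJ$ interchanges the tangent and the normal plane, and on the latter it is given by
$(\nabla_vJ)n=JS(n)v-S(Jn)v$.

For a vector field $Y:M\to\H$ along $f$ with real part $Y_0$, the formula for a conformal change
of metric gives
\begin{align*}
	\nabla Y &= dY-\frac1u\bigl(du\,Y+Y_0\,df-\langle df,Y\rangle\bigr)\\
	&= dY-\frac{du}{u}\,Y-\frac1{2u}\bigl(dx\,Y+Y\,dx\bigr).
\end{align*}
Therefore $\nabla(NY)-N\nabla Y=(dN-u^{-1}dx\times N)\,Y$. We conclude that the conformal
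superminimal immersions of positive spin are the immersions which satisfy
\begin{equation}\label{eq:system}
	f_t=Nf_s,\qquad u\,dN=dx\times N
\end{equation}
for some map $N:M\to S^2$. (The first equation forces $f$ to be conformal.)

(a) Take imaginary parts in $f_s=-Nf_t$ and $f_t=Nf_s$, and use the second equation in
\eqref{eq:system}. This gives
\begin{equation}\label{eq:xsxt}
	x_s=-u_tN+uN_t,\qquad x_t=u_sN-uN_s,
\end{equation}
which is the equation $dx=\theta(u)$. Moreover, $uN_t=x_t\times N=u\,N\times N_s$, so $N$ is
holomorphic.

(b) By \eqref{eq:xsxt} we have
\begin{equation}\label{eq:fsft}
	f_s=u_s-u_tN+uN_t,\qquad f_t=u_t+u_sN-uN_s.
\end{equation}
Since $NN_t=N\times N_t=-N_s$, it follows that $Nf_s=f_t$. Also, \eqref{eq:holo} and
\eqref{eq:xsxt} give $x_s\times N=uN_s$ and $x_t\times N=uN_t$. Thus \eqref{eq:system} holds.
Finally, $|f_s|^2=u_s^2+u_t^2+u^2|N_t|^2$, so $f$ is an immersion wherever $du\ne0$ or $dN\neq0$.

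(c) Differentiating \eqref{eq:holo} gives $N_{ss}+N_{tt}=-2N_s\times N_t=-(|N_s|^2+|N_t|^2)N$,
that is, $\Delta N=-|\nabla N|^2N$. Hence
\[
	d\theta(v)=(N\Delta v-v\Delta N)\,dA=\bigl(\Delta v+|\nabla N|^2v\bigr)N\,dA. \qedhere
\]
\end{proof}

\section{An approximation theorem for positive Jacobi fields}\label{sec:Jacobi}

From now on $M$ is a bordered Riemann surface, and the conformal metric is smooth on
$\overline M$. A {\em boundary chart} at $\zeta\in bM$ is a diffeomorphism $z=s+\igot t$ from a
neighbourhood of $\zeta$ in $\overline M$ onto the half-disc $\{|z|<1,\ t\ge0\}$ which is
holomorphic in $M$ and vanishes at $\zeta$. Such charts exist by the Riemann mapping theorem and
Kellogg's theorem on boundary regularity. The space $\Cscr^\infty(M)$ carries the topology of
uniform convergence of all derivatives on compacts in $M$.

We say that $v\in\Cscr^\infty(M)$ {\em vanishes} at $\zeta\in bM$ if $v(p)\to0$ as $p\to\zeta$ and
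$dv$ is bounded near $\zeta$. We say that $v$ has a {\em pole} at $\zeta$ if, in a boundary chart
at $\zeta$ and for some $c>0$,
\begin{equation}\label{eq:defpole}
	v=c\,\frac{t}{|z|^2}+O(1),\qquad
	dv=c\,d\Bigl(\frac{t}{|z|^2}\Bigr)+O\Bigl(\frac1{|z|}\Bigr)\qquad\text{as } z\to0.
\end{equation}

\begin{theorem}\label{th:approx}
Let $V\ge0$ and $u>0$ be smooth functions on $\overline M$ with $\Delta u+Vu=0$, and let
$\Lambda:\Cscr^\infty(M)\to\R^m$ be a continuous linear map. Then $u$ is a limit in
$\Cscr^\infty(M)$ of functions $\tilde u>0$ such that
\begin{enumerate}[\rm (i)]
\item $\Delta\tilde u+V\tilde u=0$,
\item $\Lambda\tilde u=\Lambda u$, and
\item $\tilde u$ has poles at finitely many points of $bM$ and vanishes at all the others.
\end{enumerate}
\end{theorem}

We first recall the classical properties of the Green function $g(p,q)\ge0$ of $-\Delta$ with
zero boundary values, which one obtains by passing to the double of $M$; see
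\cite[Chapter 4]{SchifferSpencer1954}. It is smooth off the diagonal of
$\overline M\times\overline M$. It differs by a smooth function from $-\frac1{2\pi}\log|z-w|$ in an
interior chart, and from $\frac1{2\pi}\log|(z-\bar w)/(z-w)|$ in a boundary chart. The Poisson
kernel $K_\zeta(p)>0$ is the inner normal derivative of $g(p,\cdot)$ at $\zeta\in bM$. Thus
$K_\zeta$ is a harmonic function with a pole at $\zeta$ which vanishes at all other boundary
points, and
\begin{equation}\label{eq:Green}
\begin{gathered}
	g(p,q)\le C\bigl(1+|\log\dist(p,q)|\bigr),\\
	|\nabla_p\,g(p,q)|\le\frac{C}{\dist(p,q)},\qquad K_\zeta(p)\le\frac{C}{\dist(p,\zeta)}.
\end{gathered}
\end{equation}
Here and below, $C$ denotes various constants. Let $\mu$ be the positive measure on $bM$ with
density $u$ with respect to arc length.

\begin{lemma}\label{lem:Poisson}
For $V$ and $u$ as in Theorem \ref{th:approx}, there is a continuous map
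$bM\ni\zeta\mapsto P_\zeta\in\Cscr^\infty(M)$ such that $P_\zeta$ is a positive solution of
$\Delta P_\zeta+VP_\zeta=0$ which has a pole at $\zeta$ and vanishes at all other boundary points,
and
\begin{equation}\label{eq:Poisson}
	u=\int_{bM}P_\zeta\,d\mu(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Consider the positive operator
\[
	T\phi(p)=\int_M g(p,q)V(q)\phi(q)\,dA(q),
\]
which satisfies $\Delta T\phi=-V\phi$ in the sense of distributions. By \eqref{eq:Green} and
uniform integrability, the maps $\overline M\ni p\mapsto g(p,\cdot)\in L^3(M)$ and
$bM\ni\zeta\mapsto K_\zeta\in L^{3/2}(M)$ are continuous. In particular, $T$ is bounded from
$L^{3/2}(M)$ to $\Cscr(\overline M)$, and $T\phi=0$ on $bM$.

The function $h=u-Tu$ is harmonic and equals $u$ on $bM$. Hence $h=\int K_\zeta\,d\mu(\zeta)$ and
$h>0$ on $\overline M$, so $Tu\le\kappa u$ for some $\kappa<1$. By positivity, $|\phi|\le u$ implies
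$|T^n\phi|\le\kappa^nu$. The series $\sum_{n\ge1}T^n$ therefore converges in the norm of
operators from $L^{3/2}(M)$ to $\Cscr(\overline M)$. Put
\[
	P_\zeta=\sum_{n\ge0}T^nK_\zeta=K_\zeta+TP_\zeta.
\]
Then $P_\zeta\ge K_\zeta>0$ and $\Delta P_\zeta=-VP_\zeta$. The map $\zeta\mapsto P_\zeta$ is
continuous into $L^{3/2}(M)$, and hence into $\Cscr^\infty(M)$ by interior elliptic estimates.
Furthermore, $\int P_\zeta\,d\mu(\zeta)=\sum_{n\ge0}T^nh=u$.

The difference $P_\zeta-K_\zeta=TP_\zeta$ is continuous on $\overline M$ and equals zero on $bM$.
In particular, $P_\zeta(q)\le C/\dist(q,\zeta)$. By \eqref{eq:Green} and the triangle inequality,
\begin{align*}
	|\nabla TP_\zeta(p)| &\le C\int_M\frac{dA(q)}{\dist(p,q)\,\dist(q,\zeta)}\\
	&\le\frac{C}{\dist(p,\zeta)}\int_M\Bigl(\frac1{\dist(p,q)}+\frac1{\dist(q,\zeta)}\Bigr)dA(q)
	\le\frac{C}{\dist(p,\zeta)}.
\end{align*}
Thus $P_\zeta$, like $K_\zeta$, has a pole at $\zeta$ and vanishes at the other boundary points.
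\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
Divide $bM$ into finitely many closed arcs of length at most $\delta>0$ which overlap only at
their endpoints. Let $I$ be one of them. The convex hull of the compact set
$\{\Lambda P_\zeta:\zeta\in I\}\subset\R^m$ is compact by Carath\'eodory's theorem, so it contains
the $\mu$-average of $\Lambda P_\zeta$ over $I$. Hence there is a finitely supported positive
measure $\mu_I$ on $I$ with
\[
	\mu_I(I)=\mu(I),\qquad
	\int_I\Lambda P_\zeta\,d\mu_I(\zeta)=\int_I\Lambda P_\zeta\,d\mu(\zeta).
\]
Set $\tilde u=\sum_I\int_I P_\zeta\,d\mu_I(\zeta)$. This is a finite linear combination of the
functions $P_\zeta$ with positive coefficients, so it is positive and satisfies (i) and (iii).
Property (ii) follows from \eqref{eq:Poisson}. For every continuous seminorm $\|\cdot\|$ on
$\Cscr^\infty(M)$, the equality of the masses gives
\[
	\|\tilde u-u\|\le\mu(bM)\,\sup\bigl\{\|P_\zeta-P_{\zeta'}\|:\dist(\zeta,\zeta')\le\delta\bigr\},
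\]
and the right hand side tends to $0$ with $\delta$ by uniform continuity.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\noindent{\em Step 1: Choosing the point at infinity.}
The geodesic rays in $H^4$ which start at a point $f(p)$, $p\in bM$, in a direction tangent to the
surface form a smooth two-parameter family. Their endpoints therefore form a set of measure zero
in the three-sphere $bH^4$. Choose the half-space model so that $\infty$ is not in this set.
After applying the orientation reversing isometry $u+x\mapsto u-x$ if necessary, we may also
assume that $f=u+x$ has positive spin.

The map $N=f_tf_s^{-1}$ is smooth on $\overline M$. By Proposition \ref{prop:rep}, it is
holomorphic in $M$, we have $dx=\theta(u)$, and $u$ solves \eqref{eq:Jacobi}. By continuity, the
last two statements hold on $\overline M$.

Suppose that $dN=0$ at some $p\in bM$. Then \eqref{eq:fsft} shows that $du\ne0$ at $p$, and that
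the tangent vector $u_sf_s+u_tf_t=u_s^2+u_t^2$ at $p$ is a positive real number. The geodesic ray
in this direction is vertical and ends at $\infty$, contrary to our choice. Thus $dN$ has no
zeros on $bM$. Being holomorphic and nonconstant, $N$ then has only finitely many critical points
in $M$. We add these points to $E$, together with a base point $p_0\in M$.

\smallskip
\noindent{\em Step 2: Replacing the height.}
Choose finitely many smooth loops generating $H_1(M,\Z)$, and a smooth path in $M$ from $p_0$ to
each of the other points of $E$. For $v\in\Cscr^\infty(M)$, let $\Lambda v$ be the list of the
integrals of $\theta(v)$ over these loops and paths and of the $k$-jets of $v$ at the points of
$E$. Let $\tilde u$ be given by Theorem \ref{th:approx} with this $\Lambda$ and with
$V=|\nabla N|^2$.

The form $\theta(\tilde u)$ is closed by Proposition \ref{prop:rep}(c). It has the same periods as
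$\theta(u)=dx$, so it is exact. Define
\[
	\tilde x(p)=x(p_0)+\int_{p_0}^p\theta(\tilde u),\qquad \tilde f=\tilde u+\tilde x:M\to H^4.
\]
As $\tilde u\to u$ in $\Cscr^\infty(M)$, we have $\tilde f\to f$ uniformly on compacts in $M$.

At each point of $E$ we have $\tilde x=x$, and the $k$-jet of $\tilde u-u$ is zero. So the
$(k-1)$-jet of $d(\tilde x-x)=\theta(\tilde u-u)$ is zero there, and $\tilde f$ has the same
$k$-jet as $f$. In particular, at the critical points of $N$ we have $d\tilde u=du$, which is
nonzero by \eqref{eq:fsft} since $f$ is an immersion. By Proposition \ref{prop:rep}(b),
$\tilde f$ is a conformal superminimal immersion on all of $M$.

\smallskip
\noindent{\em Step 3: Boundary behaviour.}
Let $\zeta\in bM$. If $\tilde u$ vanishes at $\zeta$, then $d\tilde x=\theta(\tilde u)$ is bounded
near $\zeta$. Hence $\tilde f$ has a limit at $\zeta$, and this limit lies in $\R^3\subset bH^4$.

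Otherwise $\tilde u$ has a pole at $\zeta$, and \eqref{eq:defpole} holds with $v=\tilde u$. The
function $\igot/z=(t+\igot s)/|z|^2$ is holomorphic, so $d^c(t/|z|^2)=d(s/|z|^2)$. Since
$N=N(\zeta)+O(|z|)$ and $\tilde u\,d^cN=O(1/|z|)$, we obtain
\[
	d\tilde x=N\,d^c\tilde u-\tilde u\,d^cN
	=c\,N(\zeta)\,d\Bigl(\frac{s}{|z|^2}\Bigr)+O\Bigl(\frac1{|z|}\Bigr).
\]
Integrate this from a fixed point of the positive imaginary axis near $0$ down to $\igot|z|$, and
then along a circular arc centred at $0$ to $z$. The error term contributes $O(\log(1/|z|))$ on
the segment and $O(1)$ on the arc. Therefore
\begin{equation}\label{eq:pole}
	\tilde f=c\,\frac{t+sN(\zeta)}{|z|^2}+O\Bigl(\log\frac1{|z|}\Bigr).
\end{equation}
The first term has norm $c/|z|$, so $\tilde f\to\infty$ at $\zeta$.

We have shown that $\tilde f$ has a limit in $bH^4$ at every point of $bM$. It follows that
$\tilde f$ extends to a continuous map $\overline M\to\overline{H^4}$ taking $bM$ into $bH^4$, and
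hence $\tilde f:M\to H^4$ is proper. \qed

\begin{remark}\label{rem:punctures}
It is asked in \cite{Forstneric2023} whether Corollary \ref{cor:main} extends to surfaces with
punctures. A standard argument shows that it does not, even for minimal surfaces. Let $\rho$ be
the distance from a point of $H^4$. On a minimal surface with the induced metric, the function
$\phi=\cosh\rho$ satisfies $\Delta\phi=2\phi$ and $|\nabla\phi|^2\le\phi^2-1$, so
$\Delta(1/\phi)\le-2/\phi^3<0$. A positive superharmonic function cannot tend to zero at a
puncture, whereas $1/\phi$ would do so if the immersion were proper.
\end{remark}

\end{document}
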